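\documentclass[english]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\m}{\mathbf{m}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Heat kernels on locally finite graphs, broken geodesics and Ihara formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Chinta, Jorgenson and Karlsson expressed the heat kernel of a regular graph through $I$-Bessel functions and numbers of geodesics. We extend their formula to every locally finite graph, with no bound on the degrees. Geodesics are now allowed to reflect at edges where the degree changes, and the expansion in the number of reflections converges at one superexponential rate for all graphs. In the opposite direction, we prove that the heat kernel of the infinite covering tree of a finite graph has a closed Bessel form like that of the regular tree only if the graph is regular. This follows from a theorem of Borg type for periodic Jacobi matrices on trees. Ihara formulas for irregular graphs are obtained as applications.
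\end{abstract}

\section{Introduction}

Let $X$ be a connected, locally finite graph with at least one edge, and let $K_X(t,x_0,x)$ be the heat kernel of its combinatorial Laplacian. For $(q+1)$-regular $X$, Chinta, Jorgenson and Karlsson \cite[Theorem 1.1]{CJK} expanded $K_X$ in the building blocks
\[
B_{q,m}(t)=q^{-m/2}e^{-(q+1)t}I_m(2\sqrt q\,t).
\]
If $c_m(x)$ counts the geodesics, or non-backtracking paths, of length $m$ from $x_0$ to $x$, their formula is
\begin{equation}\label{eq:CJK}
K_X(t,x_0,x)=\sum_{m\ge0}b_m(x)B_{q,m}(t),\qquad b_m=c_m-(q-1)(c_{m-2}+c_{m-4}+\cdots).
\end{equation}
We remove the hypothesis of regularity. The picture is that heat follows geodesics as long as the degree is constant, and is partly reflected where the degree changes.

Take indeterminates $u_0,u_1,u_2,\dots$. For a vertex $x$ put $q_x=\deg x-1$, and write $u_x$ for $u_{q_x}$. An edge $e$ from $x$ to $y$ has the reflection and transmission coefficients
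\[
\rho_e=\frac{u_y-u_x}{1-u_y^2},\qquad \tau_e=u_x+\rho_e .
\]
The weight $w(\gamma)$ of a path $\gamma=(e_1,\dots,e_n)$ is a product of $n$ factors. The $i$-th factor is $\rho_{e_i}$ if $i<n$ and $e_{i+1}$ is the reverse of $e_i$, and it is $\tau_{e_i}$ otherwise. Thus $w(\gamma)=0$ unless $\gamma$ is a \emph{broken geodesic}, that is, a path which backtracks only along edges whose ends have different degrees. Integers $c_\m(x)$, indexed by the finitely supported sequences $\m=(m_0,m_1,\dots)$ of non-negative integers, are defined by
\[
\sum_{\gamma:\,x_0\to x}w(\gamma)=\sum_\m c_\m(x)u^\m,\qquad u^\m=\prod_q u_q^{m_q}.
\]
Let $p=q_{x_0}$, and let $\mathbf 1_p$ be the $p$-th unit sequence. Let $B_\m$ be the convolution on $[0,\infty)$ of $B_{p,m_p}(t)$ with all the functions $(m_q/t)B_{q,m_q}(t)$ for which $q\ne p$ and $m_q>0$. Our main result is the following.

\begin{thm}\label{thm:main}
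On every connected, locally finite graph with at least one edge, and for all $t\ge0$,
\[
K_X(t,x_0,x)=\sum_\m b_\m(x)B_\m(t),\qquad
b_\m=c_\m-(p-1)(c_{\m-2\cdot\mathbf 1_p}+c_{\m-4\cdot\mathbf 1_p}+\cdots),
\]
where terms with a negative index are zero. Moreover $\sum_x\sum_\m|b_\m(x)|B_\m(t)\le 4e^{5t}$.
\end{thm}

On a regular graph $\rho_e=0$ and $\tau_e=u_p$, so this is (\ref{eq:CJK}) term by term. The formula is linear in the weights, and each path $\gamma$ therefore makes a definite contribution $K_\gamma(t)$. Let $r(\gamma)$ be its number of backtrackings. The proof gives an error bound in which the graph does not appear.

\begin{cor}\label{cor:rate}
For $t>0$ and every integer $k\ge5t$,
\[
\sum_x\Big|K_X(t,x_0,x)-\sum_{\gamma:\,x_0\to x,\ r(\gamma)<k}K_\gamma(t)\Big|\le4\Big(\frac{5et}{k}\Big)^k .
\]
\end{cor}

For the regular tree, see also Cowling, Meda and Setti \cite{CMS}. Kousaka \cite{Kou18} found a one-parameter deformation of (\ref{eq:CJK}), and Gong, Li and Liu \cite{GLL} replaced the exponential by other holomorphic functions. Both extensions concern regular graphs. The parametrix series of Jorgenson, Karlsson and Smajlovi\'c \cite{JKS} allow irregular weighted graphs, but assume a bounded Laplacian. Feller's classical series over all paths \cite{Fel} needs no such bound, but it does not reduce to geodesics on regular graphs, and its rate depends on the degrees. The use of reflection coefficients goes back to Roth's formula for metric graphs \cite{Rot}.

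One would like to sum the reflections once and for all on the universal covering tree $T$, and so return to geodesics alone. For the regular tree, \cite[Proposition 3.1]{CJK} gives
\begin{equation}\label{eq:tree}
K_T(t,x_0,x_0)=e^{-(q+1)t}\Big(I_0(2\sqrt q\,t)-(q-1)\sum_{j\ge1}q^{-j}I_{2j}(2\sqrt q\,t)\Big).
\end{equation}
Call a function $t^ke^{\alpha t}\sum_{m\ge0}d_mI_m(\omega t)$ a \emph{rational Bessel series} if $k\in\mathbb Z_{\ge0}$, $\alpha,\omega\in\CC$ and $\sum d_mz^m$ is a rational function. We determine when a closed form of this kind exists.

\begin{thm}\label{thm:rigid}
Let $X$ be a finite connected graph which is not a tree, and let $x_0$ be any one vertex of its universal covering tree $T$. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is regular.
\item[(ii)] $K_T(t,x_0,x_0)$ is a finite sum of rational Bessel series, whose parameters may differ.
\item[(iii)] The Laplace transform of $K_T(t,x_0,x_0)$ becomes a rational function of $u$ after some non-constant rational substitution $s=s(u)$.
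\end{enumerate}
\end{thm}

In particular, the substitution $s=qu+1/u-(q+1)$, which leads from the heat kernel to the Ihara zeta function in \cite{CJK}, has no one-variable counterpart for these irregular trees. We derive the result from Theorem \ref{thm:borg}: the Green function of a periodic Jacobi matrix on a tree has a Riemann surface of genus zero only if the tree is regular and the coefficients are constant. On $\mathbb Z$ this is Borg's theorem. Avni, Breuer and Simon \cite{ABS} asked for analogues on trees, where the absence of spectral gaps alone is not enough; see \cite{GK}. The closest work known to us is that of Watanabe \cite{Wat}, who counts the sheets of this surface for generic coefficients and studies the poles conjectured by Christiansen, Simon and Zinchenko \cite{CSZ}. We indicate the overlap in section \ref{sec:trees}.

For zeta functions we use one substitution for each degree, namely
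\begin{equation}\label{eq:u}
u_q(s)=\frac{2}{s+q+1+\sqrt{(s+q+1)^2-4q}},\qquad s+q+1=\frac1{u_q(s)}+qu_q(s).
\end{equation}
The cyclic weight $w^\circ(\gamma)$ of a closed path is defined like $w(\gamma)$, but with $e_{n+1}=e_1$, so that a tail counts as a reflection. Let $N_e$ be the sum of $w^\circ(\gamma)$ over the closed paths with first edge $e$.

\begin{thm}\label{thm:ihara}
Let $X$ be as in Theorem \ref{thm:main}, with spectral measures $\mu_{xy}$, and let $e$ be an edge from $x$ to $y$. For $s>5$ the series $N_e$ converges absolutely at $u=u(s)$, and
\[
(1-u_xu_y)N_e=u_xu_y+\int\frac{(1+u_xu_y)\,d\mu_{xy}(\lambda)-u_x\,d\mu_{xx}(\lambda)-u_y\,d\mu_{yy}(\lambda)}{s+\lambda}.
\]
\end{thm}

For vertex transitive graphs this yields the determinant formula \cite[Theorem 1.3]{CJK}. Kousaka \cite{Kou17} gave a different extension, for simple graphs of bounded degree. Anantharaman \cite{Ana} related the spectrum of a finite irregular graph to its geodesics, with weights given by Green functions of $T$. Our weights depend only on the degrees along the path.

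Section \ref{sec:prelim} contains the path counting and the Bessel function estimates. Theorem \ref{thm:main} and its corollary are proved in section \ref{sec:heat}, Theorem \ref{thm:rigid} in section \ref{sec:trees}, and the Ihara formulas in section \ref{sec:ihara}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Our conventions are those of \cite{Ser} and \cite{CJK}. Each edge $e\in EX$ has an origin $o(e)$, a terminus $t(e)$ and a reverse $\bar e\ne e$. Loops and multiple edges are allowed, and $\deg x$ is the number of edges with origin $x$. The path of length zero has weight $1$. We write $A$ for the adjacency matrix, and $Q$ and $U$ for the diagonal matrices with entries $q_x$ and $u_x$.

\subsection{Weighted path counting}

Every monomial of $w(\gamma)$ has degree at least the length of $\gamma$. Hence
\[
\Gamma(x,z)=\frac{u_x}{1-u_x^2}\sum_{\gamma:\,x\to z}w(\gamma)
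\]
is a well-defined formal power series. For an edge $e$ from $x$ to $y$ one has
\begin{equation}\label{eq:tau}
\tau_e=\frac{u_y(1-u_xu_y)}{1-u_y^2}=u_y+u_y^2\rho_e .
\end{equation}

\begin{prop}\label{prop:formal}
As formal power series, $\Gamma=\sum_{n\ge0}(UA-QU^2)^nU$.
\end{prop}

\begin{proof}
The elimination is of the kind used by Bartholdi \cite{Bar}; the point is the choice of weights. Fix $z$, and let $V_e$ be the sum of the weights of the paths which begin with $e$ and end at $z$. If $e$ goes from $x$ to $y$, removal of the first edge gives
\[
V_e=\tau_e\Big(\delta_{yz}+\sum_{o(f)=y}V_f\Big)+(\rho_e-\tau_e)V_{\bar e}.
\]
By (\ref{eq:tau}) this says $V_e+u_xV_{\bar e}=(1-u_xu_y)\Gamma(y,z)$. Combining it with the same equation for $\bar e$, we get $V_e=\Gamma(y,z)-u_x\Gamma(x,z)$. Summation over the edges leaving $x$ gives
\[
(1-u_x^2)\Gamma(x,z)=u_x\big(\delta_{xz}+(A\Gamma)(x,z)-(q_x+1)u_x\Gamma(x,z)\big).
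\]
Thus $\Gamma=U+(UA-QU^2)\Gamma$, and we iterate.
\end{proof}

\subsection{The Laplacian and its heat kernel}

The Laplacian is $\Delta=I+Q-A$. We use the following standard facts \cite{Woj,KL}. The operator $\Delta$ is essentially self-adjoint on the finitely supported functions in $\ell^2(VX)$, and the heat kernel is
\[
K_X(t,x,y)=e^{-t\Delta}(x,y)=\int e^{-\lambda t}d\mu_{xy}(\lambda),\qquad \mu_{xy}=\mu_{yx}.
\]
If $\Delta_\Omega$ is the submatrix of $\Delta$ indexed by a finite set $\Omega$, then $e^{-t\Delta_\Omega}(x,y)$ increases to $K_X(t,x,y)$ as $\Omega$ exhausts $VX$. For unbounded degrees, bounded solutions of the heat equation need not be unique, so we shall identify $K_X$ through this limit.

\subsection{The Laplace transform of the building blocks}

The power series of $I_m$ gives
\[
B_{q,m}(t)=e^{-(q+1)t}\sum_{n\ge0}\frac{q^nt^{2n+m}}{n!\,(n+m)!},
\]
which also defines $B_{0,m}$. Let $s>0$ and $u=u_q(s)$. The Laplace transform of $B_{q,m}$ is $u^{m+1}/(1-qu^2)$; see \cite[\S2.6]{CJK}. For $m\ge1$ the series shows that
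\[
(m/t)B_{q,m}=B_{q,m-1}-qB_{q,m+1},
\]
so this function has transform $u^m$. It is therefore the $m$-th convolution power of $h_q(t)=B_{q,1}(t)/t$.

If $F$ is a power series with non-negative coefficients and no constant term, let $F^\vee(t)\in[0,\infty]$ be obtained by replacing each $u_q$ by $h_q$ and products by convolutions. Telescoping the last identity gives $B_{q,m}=\sum_{j\ge0}q^jh_q^{*(m+1+2j)}$. Hence
\begin{equation}\label{eq:block}
B_\m=\Big(\frac{u_p}{1-pu_p^2}\,u^\m\Big)^{\vee}.
\end{equation}

\subsection{Bounds which are uniform in the degree}

The series above gives $0\le h_q(t)\le e^{-(q+1)t}e^{2\sqrt q\,t}\le1$. For fixed $s>0$ put
\[
v_q=v_q(t)=\int_0^te^{-s\xi}h_q(\xi)\,d\xi .
\]
If $F$ and $F_1$ have non-negative coefficients and $F_1$ has no constant term, the definition of convolution gives
\begin{equation}\label{eq:conv}
e^{-st}(FF_1)^\vee(t)\le F(v(t))\sup_{0\le\xi\le t}e^{-s\xi}F_1^\vee(\xi).
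\end{equation}

\begin{lem}\label{lem:bound}
For all $q\ge0$ and $t\ge0$ we have $v_q\le1/(s+1)$ and $e^{-st}h_q(t)+(s+q)v_q\le1$.
\end{lem}

\begin{proof}
The number $u=u_q(s)$ satisfies $u<1$, $qu<1$ and $(s+1)u=1-qu(1-u)$. Since $v_q\le u$, the first bound follows. The identity $su-1+(q+1)u=qu^2$ and $h_q(0)=1$ give $h_q'+(q+1)h_q=q\,h_q*h_q$. Multiply by $e^{-s\xi}$ and integrate over $[0,t]$ to obtain
\[
e^{-st}h_q(t)-1+(s+q+1)v_q\le qv_q^2\le v_q .\qedhere
\]
\end{proof}

\section{Heat kernels on locally finite graphs}\label{sec:heat}

\subsection{A majorant for the sum over paths}

For an edge $e$ from $x$ to $y$, the series
\[
\rho_e^+=\frac{u_x+u_y}{1-u_y^2},\qquad\tau_e^+=u_y+u_y^2\rho_e^+
\]
dominate $\rho_e$ and $\tau_e$ coefficient by coefficient in absolute value. Let $w^+(\gamma)$ be the weight formed with them, and put
\[
M=u_pM_1,\qquad M_1=\frac{1+pu_p^2}{(1-pu_p^2)(1-u_p^2)} .
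\]

\begin{prop}\label{prop:major}
For $\theta\ge1$ and $t\ge0$, summing over all paths which start at $x_0$,
\[
\sum_\gamma\theta^{r(\gamma)}\big(Mw^+(\gamma)\big)^\vee(t)\le4e^{5\theta t}.
\]
\end{prop}

\begin{proof}
Take $s=5\theta$, and write $v_x,h_x$ for $v_{q_x},h_{q_x}$. By Lemma \ref{lem:bound},
\[
v_q\le\tfrac16,\qquad 1+2\theta v_q\le\tfrac75,\qquad(q+1)v_q\le1 .
\]
Let $V_e^n$ be the sum of $\theta^{r(\gamma)}w^+(\gamma)$ over the paths of length at most $n$ which begin with $e$. We claim that for all $e$ and $t$,
\begin{equation}\label{eq:claim}
e^{-st}(V_e^n)^\vee(t)\le1+2\theta v_{o(e)}(t).
\end{equation}
This holds for $n=0$, since $V_e^0=0$. If $e$ goes from $x$ to $y$, then
\[
V_e^{n+1}=\tau_e^++\tau_e^+\sum_{o(f)=y,\ f\ne\bar e}V_f^n+\theta\rho_e^+V_{\bar e}^n .
\]
Put $\varrho=\rho_e^+(v)$, so that $\varrho\le\frac{36}{35}(v_x+v_y)<\frac12$. By (\ref{eq:conv}) and Lemma \ref{lem:bound},
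\[
e^{-st}(\tau_e^+)^\vee(t)+q_y\tau_e^+(v)\le e^{-st}h_y(t)+q_yv_y+2v_y\varrho\le1-(s-1)v_y\le1-4\theta v_y .
\]
In particular $q_y\tau_e^+(v)\le1$. The edges $f$ and $\bar e$ all have origin $y$, and $v_y(t)$ increases with $t$. So (\ref{eq:conv}) and the induction hypothesis give
\begin{align*}
e^{-st}(V_e^{n+1})^\vee(t)&\le e^{-st}(\tau_e^+)^\vee(t)+\big(q_y\tau_e^+(v)+\theta\varrho\big)(1+2\theta v_y)\\
&\le(1-4\theta v_y)+2\theta v_y+\tfrac{36}{25}\theta(v_x+v_y)\le1+2\theta v_x .
\end{align*}
This proves (\ref{eq:claim}). Finally $pv_p^2\le\frac16$, whence $M_1(v)\le\frac{36}{25}$. Therefore
\[
e^{-st}\Big(M+M\sum_{o(e)=x_0}V_e^n\Big)^{\vee}(t)\le\tfrac{36}{25}\Big(1+\tfrac75(p+1)v_p\Big)<4,
\]
and we let $n\to\infty$.
\end{proof}

\subsection{The heat kernel formula}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:rate}]
The definition of $b_\m$ says that
\[
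\sum_\m b_\m(x)u^\m=\sum_{\gamma:\,x_0\to x}\frac{1-pu_p^2}{1-u_p^2}\,w(\gamma).
\]
The function $K_\gamma$ is obtained from the summand on the right by replacing $u^\m$ with $B_\m$. By (\ref{eq:block}), the absolute values of its terms add up to at most $(Mw^+(\gamma))^\vee$. Proposition \ref{prop:major} with $\theta=1$ now gives the bound $4e^{5t}$. It also allows the rearrangement
\[
\widetilde K(t):=\sum_\m b_\m(x)B_\m(t)=\sum_{\gamma:\,x_0\to x}K_\gamma(t).
\]

Let $s>5$. Taking Laplace transforms in the proposition, we see that $\sum_\gamma Mw^+(\gamma)$ converges at $u(s)$. Each of its monomials has the form $u_pu^\m$, and $e^{-st}(u_pu^\m)^\vee(t)\le u(s)^\m$ by (\ref{eq:conv}). So the series for $\widetilde K$ converges locally uniformly, and $\widetilde K$ is continuous. Its Laplace transform is the value of $\Gamma(x_0,x)$ at $u(s)$.

Now evaluate $U$ at $u(s)$, and consider the non-negative matrix $Z=UA+QU^2$. By (\ref{eq:u}), its row sum at $y$ is
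\[
(q_y+1)u_y+q_yu_y^2=1-su_y+2q_yu_y^2\le1-(s-2)u_y .
\]
Writing $\mathbf 1$ for the constant function, we have $(s-2)U\mathbf 1\le\mathbf 1-Z\mathbf 1$. Telescoping gives $\sum_nZ^nU\mathbf 1\le1/(s-2)$. Hence the series of Proposition \ref{prop:formal} converges absolutely at $u(s)$, even when all products are multiplied out.

For finite $\Omega$, equation (\ref{eq:u}) gives $s+\Delta_\Omega=U^{-1}+QU-A_\Omega$, and so
\[
(s+\Delta_\Omega)^{-1}=\sum_{n\ge0}(UA_\Omega-QU^2)^nU .
\]
Let $\Omega$ exhaust $VX$. The entries on the right tend to those of $\Gamma$ by dominated convergence. Those on the left tend to the Laplace transforms of $K_X$ by monotone convergence. Thus
\begin{equation}\label{eq:res}
\Gamma(x_0,x)\big|_{u=u(s)}=\int_0^\infty e^{-st}K_X(t,x_0,x)\,dt=\int\frac{d\mu_{x_0x}(\lambda)}{s+\lambda}\qquad(s>5).
\end{equation}
By uniqueness of the Laplace transform, $\widetilde K(t)=K_X(t,x_0,x)$ for all $t\ge0$.

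By Proposition \ref{prop:major}, the paths with $r(\gamma)\ge k$ contribute at most $4\theta^{-k}e^{5\theta t}$ in absolute value. The choice $\theta=k/(5t)$ gives the corollary.
\end{proof}

A single family of Bessel functions would not suffice in Theorem \ref{thm:main}, whatever the coefficients. A series $e^{\alpha t}\sum d_mI_m(\omega t)$ which converges for some $t>0$ is analytic at $0$, because $I_m(z)\sim(z/2)^m/m!$ locally uniformly as $m\to\infty$. Take a tree with a ray $x_0,x_1,\dots$ on which $\deg x_n\ge2^n$. The $4n$-th derivative of $K_X(t,x_0,x_0)$ at $0$ is $\Delta^{4n}(x_0,x_0)\ge(\deg x_n)^{2n}\ge2^{2n^2}$, so this heat kernel is not analytic at $0$.

\section{Heat kernels on covering trees}\label{sec:trees}

In this section $X$ is finite, connected and not a tree. Its Euler characteristic is $\chi=\sum_x(1-\frac12\deg x)$. Repeated removal of vertices of degree one leaves the \emph{core} $Y$, from which $X$ is obtained by attaching finite trees.

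\subsection{The spectral curve}

Fix numbers $a_e=a_{\bar e}>0$ and $\beta_x\in\mathbb R$. Put $A_af(x)=\sum_{o(e)=x}a_ef(t(e))$ and $H=\beta-A_a$. The Laplacian is the case $a_e=1$, $\beta_x=\deg x$. The lift $H_T$ of $H$ to $T$ is a periodic Jacobi matrix. With tildes denoting lifts, define
\[
G_x(s)=(s+H_T)^{-1}(\tilde x,\tilde x),\qquad R_e(s)=R_{\bar e}(s)=a_e\,(s+H_T)^{-1}(o(\tilde e),t(\tilde e)).
\]
For large $|s|$ these are real power series in $1/s$, with $G_x\sim1/s$ and $R_e\sim a_e^2/s^2$. Let $m_e(s)$ be the diagonal resolvent entry at $t(\tilde e)$ for the restriction of $H_T$ to the branch beyond $\tilde e$. Schur complements give
\[
R_e=a_e^2m_eG_{o(e)},\qquad G_{o(e)}=\frac{m_{\bar e}}{1-a_e^2m_em_{\bar e}};
\]
see \cite[\S6]{ABS} or \cite[\S2]{BBG}. Together with the equation defining the resolvent, these yield Aomoto's equations \cite{Aom}
\begin{subequations}
\begin{align}
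(s+\beta_x)G_x&=1+\sum_{o(e)=x}R_e,\label{eq:A1}\\
R_e(1+R_e)&=a_e^2G_{o(e)}G_{t(e)}.\label{eq:A2}
\end{align}
\end{subequations}
Divide (\ref{eq:A1}) by $s$, and regard $1/s$ as a parameter. Then:
\begin{itemize}
\item[$(*)$] At $1/s=0$, $G_x=0$, $R_e\in\{0,-1\}$, the Jacobian of the system in the unknowns $G_x,R_e$ is diagonal with entries $\pm1$.
\end{itemize}
In particular the field $L\subset\CC((1/s))$ generated over $\CC$ by $s$ and all $G_x,R_e$ is finite over $\CC(s)$. Let $C$ be its compact Riemann surface, and $P_\emptyset\in C$ the point defined by the expansions in $1/s$. Conjugation of coefficients defines an antiholomorphic involution of $C$. Its fixed set $C(\mathbb R)$ is a disjoint union of circles, on which the generators are real or infinite.

\begin{thm}\label{thm:borg}
For every vertex $x$ one has $L=\CC(s,G_x)$. The surface $C$ has genus zero if and only if $X$ is regular and both $a$ and $\beta$ are constant.
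\end{thm}

We need three lemmas. Their subjects, the sheets at infinity and the pole at the Perron eigenvalue, are also studied in \cite{Wat}, and we claim no priority for them. The first assertion of the theorem is proved there for generic coefficients. We give complete proofs, since we need every choice of coefficients.

\subsection{Poles and points at infinity}

Let $\lambda_-$ be the smallest eigenvalue of $\beta-A_a$ on $X$. By the Perron--Frobenius theorem it is simple, with a positive eigenvector $\psi$. Fix a vertex $x_0$ and normalize $\psi_{x_0}=1$. Let $\lambda_+$ be the largest eigenvalue of $\beta+A_a$. The substitution
\begin{equation}\label{eq:sym}
(s,\beta,G,R)\mapsto(-s,-\beta,-G,R)
\end{equation}
preserves Aomoto's equations. By $(*)$ it identifies the surfaces for $\beta$ and $-\beta$, and it replaces $\lambda_-$ by $-\lambda_+$.

Call a point of $C$ \emph{polar} if some $G_x$ has a pole there. At all other points the $R_e$ are finite, by (\ref{eq:A2}).

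\begin{lem}\label{lem:poles}
At a polar point, $s$ is real and $-\lambda_+\le s\le-\lambda_-$. There is at most one polar point with $s=-\lambda_-$. At such a point all $G_x$ and $R_e$ have simple poles, their ratios are positive, and $\sum_xG_x\,ds$ has residue $\chi$. If $\chi\ne0$, then $s$ is unramified there.
\end{lem}

\begin{proof}
Let $P$ be polar, and let $G_y$ have a pole of maximal order at $P$. Choose $\varphi_x\in\CC$ with $\varphi_x^2=(G_x/G_y)(P)$ and $\varphi_y=1$. By (\ref{eq:A2}), $(R_e/G_y)(P)=\epsilon_ea_e\varphi_{o(e)}\varphi_{t(e)}$ with $\epsilon_e=\epsilon_{\bar e}=\pm1$. Divide (\ref{eq:A1}) by $G_y$. The case $x=y$ shows that $s(P)$ is finite. Multiplying by $\bar\varphi_x/\varphi_x$ and summing over the $x$ with $\varphi_x\ne0$, we get
\[
-s(P)\sum_x|\varphi_x|^2=\sum_x\beta_x|\varphi_x|^2-\sum_e\epsilon_ea_e\bar\varphi_{o(e)}\varphi_{t(e)} .
\]
The right side is real, and it lies between the values at $|\varphi|$ of the quadratic forms of $\beta-A_a$ and $\beta+A_a$. This proves the first assertion.

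Suppose $s(P)=-\lambda_-$. Then $|\varphi|$ is proportional to $\psi$, and every $\epsilon_e\bar\varphi_{o(e)}\varphi_{t(e)}$ is positive. By connectedness $\varphi$ is real. Put $\varepsilon=1/G_{x_0}$. At $P$ we then have $\varepsilon G_x=\psi_x^2$ and $\varepsilon R_e=a_e\psi_{o(e)}\psi_{t(e)}$. Near $P$ put $\phi_x=\sqrt{\varepsilon G_x}$. With principal square roots throughout, the equations become
\[
(s+\beta_x)\phi_x^2=\varepsilon\big(1-\tfrac12\deg x\big)+\sum_{o(e)=x}\sqrt{a_e^2\phi_x^2\phi_{t(e)}^2+\varepsilon^2/4},
\]
where the root belonging to $e$ equals $\varepsilon(R_e+\frac12)$. The unknowns are $s$ and the $\phi_x$ with $x\ne x_0$. At $\varepsilon=0$ the linearization is
\[
(\dot s,\dot\phi)\mapsto\Big(\psi_x\big(\dot s\,\psi+(H-\lambda_-)\dot\phi\big)_x\Big)_{x\in VX}.
\]
Its components add up to $\dot s\|\psi\|^2$. Since $\lambda_-$ is simple and $\dot\phi_{x_0}=0$, it is injective. By the implicit function theorem, every element of $L$ is given near $P$ by a Laurent series in $\varepsilon$ which does not depend on $P$. Hence $P$ is unique, and $\varepsilon$ is a local parameter.

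Differentiating the equations in $\varepsilon$ and adding them gives $\|\psi\|^2\,ds/d\varepsilon=\chi$ at $P$. This proves the last two assertions.
\end{proof}

\begin{lem}\label{lem:infty}
At a pole $P$ of $s$, all $G_x$ vanish and $R_e\in\{0,-1\}$. The pole is simple, lies in $C(\mathbb R)$, and is determined by $S=\{e:R_e(P)=-1\}$; we denote it by $P_S$. No vertex has degree one in $S$, and $(sG_x)(P_S)=1-\deg_Sx$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:poles} the point is not polar. So (\ref{eq:A1}) gives $G_x(P)=0$, and (\ref{eq:A2}) gives $R_e(P)\in\{0,-1\}$. The value of $sG_x$ follows from (\ref{eq:A1}). By $(*)$, the generators are power series in $1/s$ which depend only on $S$. Hence $1/s$ is a local parameter, and $S$ determines $P$. The conjugate point has the same $S$, so $P$ is real.

If $f$ were the only edge of $S$ leaving $x$, we would have
\[
s+\beta_x=\frac{a_f^2G_{t(f)}}{R_f}+\sum_{o(e)=x,\ e\ne f}\frac{a_e^2G_{t(e)}}{1+R_e}.
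\]
This is impossible, since the right side vanishes at $P$.
\end{proof}

\subsection{A real circle on the spectral curve}

\begin{lem}\label{lem:oval}
The circle $O\subset C(\mathbb R)$ through $P_\emptyset$ contains exactly two poles of $s$, namely $P_\emptyset$ and $P_Y$. It contains exactly two polar points $P_\pm$, and $s(P_\pm)=-\lambda_\pm$. On one of the arcs from $P_\emptyset$ to $P_Y$ we have $s\to+\infty$ at both ends.
\end{lem}

\begin{proof}
Leave $P_\emptyset$ along $O$ on the side where $s>0$.

\emph{First stage.} At first $s$ is finite and all $G_x,R_e$ lie in $(0,\infty)$. Let $P$ be the first point where this fails, and suppose that $P$ is not polar. If $s(P)$ is finite, (\ref{eq:A1}) gives $G_x(P)>0$ and (\ref{eq:A2}) gives $R_e(P)>0$, a contradiction. If $s(P)=\infty$, then $P=P_\emptyset$ by Lemma \ref{lem:infty}. We would then arrive from the side where $s<0$ and $G_x<0$, again a contradiction.

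So $P$ is polar, and in the proof of Lemma \ref{lem:poles} we may take $\varphi\ge0$ and $\epsilon_e=1$. Before $P$, every edge $e$ leaving $x$ satisfies
\[
a_e\sqrt{G_xG_{t(e)}}\le1+R_e\le(s+\beta_x)G_x .
\]
Hence $a_e\varphi_{t(e)}\le(s(P)+\beta_x)\varphi_x$, and by connectedness $\varphi>0$. Thus $\varphi$ is a positive eigenvector of $H$ with eigenvalue $-s(P)$, which must be $\lambda_-$. Put $P_-=P$.

\emph{The attached trees.} Let $e\notin EY$ point away from $Y$. The branch beyond $\tilde e$ is a copy of a proper induced subgraph of $X$, so its eigenvalues exceed $\lambda_-$. Thus $m_e$ is rational, and it is finite and decreasing on a neighbourhood of $[-\lambda_-,\infty)$. For $x\in VY$ the function
\[
\kappa_x(s)=s+\beta_x-\sum_{o(e)=x,\ e\notin EY}a_e^2m_e(s)
\]
is strictly increasing there. Let $\sum'$ denote summation over the edges of $Y$ leaving $x$. Eliminating the attached trees from (\ref{eq:A1}) and from $H\psi=\lambda_-\psi$ gives
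\[
\kappa_xG_x=1+{\sum}'R_e,\qquad\kappa_x(-\lambda_-)\psi_x={\sum}'a_e\psi_{t(e)} .
\]

\emph{Second stage.} The poles at $P_-$ are simple. So just beyond $P_-$ the value of $s$ is finite, and on $Y$ we have $G_x\in(-\infty,0)$ and $R_e\in(-\infty,-1)$. Let $P'$ be the first point where this fails. It comes no later than $P_\emptyset$, so $P'\ne P_-$. On the arc between $P_-$ and $P'$ put $g_x=-G_x$. Then
\[
\kappa_xg_x=\tfrac12\deg_Yx-1+{\sum}'\sqrt{\tfrac14+a_e^2g_xg_{t(e)}}\qquad(x\in VY).
\]
Since $\deg_Yx\ge2$, we get $\kappa_xg_x\ge1$ and $\kappa_x\sqrt{g_x}>\sum'a_e\sqrt{g_{t(e)}}$. Pairing the second inequality with $\psi$ gives
\[
\sum_{x\in VY}\big(\kappa_x(s)-\kappa_x(-\lambda_-)\big)\psi_x\sqrt{g_x}>0 .
\]
So $s\ne-\lambda_-$ on the arc, and $s>-\lambda_-$ near its start. Hence $s>-\lambda_-$ throughout. By Lemma \ref{lem:poles}, neither $P'$ nor any point of the arc is polar.

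If $s(P')$ were finite, $\kappa_xg_x\ge1$ would give $G_x(P')<0$ on $Y$, and (\ref{eq:A2}) would give $R_e(P')<-1$ on $Y$. This contradicts the choice of $P'$. So $s\to+\infty$, and $R_e(P')=-1$ on $Y$. For the remaining edges, oriented away from $Y$, we have $R_e=a_e^2m_eG_{o(e)}\to0$. Thus $P'=P_Y$.

By (\ref{eq:sym}), if we leave $P_\emptyset$ on the other side, we meet exactly one polar point $P_+$ and then $P_Y$. These two arcs make up $O$.
\end{proof}

\subsection{Curves of genus zero}

\begin{proof}[Proof of Theorem \ref{thm:borg}]
Consider the map from $C$ to the surface of the field $\CC(s,G_x)$. By Lemma \ref{lem:poles}, $P_-$ is the only point with $s=-\lambda_-$ and $G_x=\infty$, and $1/G_x$ is a local parameter there. So the map has a fibre consisting of one unramified point, and $L=\CC(s,G_x)$.

If $X$ is $(q+1)$-regular with constant coefficients, then $s+\beta=a(1/u+qu)$, $G_x=u/(a(1-u^2))$ is a rational parametrization.

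Conversely, let $C$ have genus zero. The fixed set of an antiholomorphic involution of the sphere is connected, so $C(\mathbb R)=O$. By Lemmas \ref{lem:infty} and \ref{lem:oval}, $s$ has degree two. Choose the coordinate $z$ on $C$ with a zero at $P_\emptyset$, a pole at $P_Y$, and $(sz)(P_\emptyset)=1$. Then $O$ is the extended real line, and
\[
s=1/z+c_0+c_1z,\qquad c_0\in\mathbb R,\quad c_1>0,
\]
where the sign comes from Lemma \ref{lem:oval}. The sheets are exchanged by $z^*=1/(c_1z)$.

The disc $|z|^2<1/c_1$ is mapped by $s$ conformally onto the complement of a real segment. At its points with non-real $s$, analytic continuation gives $G_x=\int(s+\lambda)^{-1}d\nu_x(\lambda)$, where $\nu_x$ is the spectral measure of $H_T$ at $\tilde x$. Let $P\ne P_\pm$ be polar. Then $s(P)$ is real and $z(P)$ is not. So $P$ lies on the boundary of the disc, and $s$ is a local parameter at $P$. Approach $P$ from the disc with $s-s(P)$ purely imaginary, and do the same at $P^*$. We find:
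\begin{itemize}
\item[$(**)$] At both $P$ and $P^*$, the form $G_x\,ds$ has at most a simple pole, with residue $\nu_x(\{-s(P)\})\ge0$.
\end{itemize}

Next we show that $X=Y$. Suppose $x\notin VY$, put $G_x^*(z)=G_x(z^*)$, and consider
\[
F=\frac{(G_x-G_x^*)(s+\lambda_-)(s+\lambda_+)}{1/z-c_1z}.
\]
This function is invariant under $*$, so it is rational in $s$. By $(**)$ and the simplicity of the poles at $P_\pm$, the numerator has no pole with $s$ finite. The denominator has simple zeros at the two fixed points of $*$, where an invariant function has even order. Hence $F$ is a polynomial in $s$. By Lemma \ref{lem:infty}, $sG_x=1$ at both $P_\emptyset$ and $P_Y$, so $F=O(1/s)$. Thus $F=0$ and $G_x\in\CC(s)$. This contradicts $L=\CC(s,G_x)$.

Now apply the residue theorem to $\sum_xG_x\,ds$. By Lemma \ref{lem:infty}, the residues at $P_\emptyset$ and $P_Y$ add up to $\sum_x(\deg x-2)=-2\chi$. By Lemma \ref{lem:poles} and (\ref{eq:sym}), the residue at each of $P_\pm$ is $\chi$. By $(**)$, any further polar point would have a positive residue. So there is none.

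Each $G_x$ therefore has the divisor $P_\emptyset+P_Y-P_--P_+$. Since $G_x\sim1/s$ at $P_\emptyset$, all $G_x$ are equal to one function $G$. Then $1-\deg x=(sG)(P_Y)$ shows that $X$ is regular. The identity $(1+2R_e)^2=1+4a_e^2G^2$ shows that $\pm i/(2a_e)$ are critical values of $G$. A rational function of degree two has only two critical values, so $a$ is constant. By (\ref{eq:A2}) near $P_\emptyset$ all $R_e$ coincide, and by (\ref{eq:A1}) $\beta$ is constant.
\end{proof}

\subsection{Closed Bessel forms}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Take $H=\Delta$, and let $G$ be the Laplace transform of $K_T(t,x_0,x_0)$. Since $L=\CC(s,G)$, L\"uroth's theorem shows that (iii) holds exactly when $C$ has genus zero. By Theorem \ref{thm:borg} this is equivalent to (i). Formula (\ref{eq:tree}) shows that (i) implies (ii).

Assume (ii). For large $s$, the Laplace transform of $e^{\alpha t}I_m(\omega t)$ is
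\[
\frac1{\sqrt f}\Big(\frac{\omega}{s-\alpha+\sqrt f}\Big)^m,\qquad f=(s-\alpha)^2-\omega^2 .
\]
The $d_m$ grow at most exponentially and $|I_m(\omega t)|\le I_m(|\omega|t)$, so we may transform term by term. Factors $t^k$ become derivatives. It follows that
\[
G=r_0+r_1\sqrt{f_1}+\dots+r_n\sqrt{f_n},
\]
where $r_i\in\CC(s)$, $r_i\ne0$ for $i\ge1$, and the $f_i$ are distinct monic squarefree quadratics. The Galois group $\Sigma$ of $\CC(s,\sqrt{f_1},\dots,\sqrt{f_n})$ over $\CC(s)$ is abelian. It acts on the $\sqrt{f_i}$ by distinct non-trivial characters $\eta_i$ with values $\pm1$. Only the identity fixes $G$, so this field is $L$, and $\Sigma$ acts on $C$.

We claim that every non-trivial character of $\Sigma$ is one of the $\eta_i$. If $\chi=0$, then $Y$ is a cycle. Lemmas \ref{lem:infty} and \ref{lem:oval} then give $\deg s=2$, and the claim is clear. If $\chi\ne0$, then $s$ is unramified at $P_-$, so $\Sigma$ acts freely on the fibre of $s$ through $P_-$. By Lemma \ref{lem:poles}, $G\circ\sigma$ has a pole at $P_-$ only for $\sigma=1$. Hence $\sum_\sigma\eta(\sigma)\,G\circ\sigma\ne0$ for every character $\eta$, which proves the claim.

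If $C$ had positive genus, some non-zero holomorphic differential would transform under $\Sigma$ by a character. By the claim it would descend to the $s$-sphere or to a conic $y^2=f_i(s)$. These have genus zero. So $C$ has genus zero, and (i) holds.
\end{proof}

Condition (ii) does not cover convolutions of blocks with different $q$, and we do not classify the trees with a closed form in that wider sense. Such a form does not exist in general. For $X=K_{2,3}$ all $R_e$ are equal, and Aomoto's equations give
\[
(y-6)R^2+(y-5)R-1=0,\qquad y=(s+2)(s+3).
\]
The discriminant is $y^2-6y+1$. So $R$ and each $G_x$ branch at $s=\frac12\big(\sqrt{13+8\sqrt2}-5\big)$, which lies strictly between $-(\sqrt2-1)^2$ and $0$. The functions $u_q(s)$ branch only at $-(\sqrt q\pm1)^2$. Hence $G_x$ is not a rational function of the $u_q(s)$.

\section{Ihara formulas}\label{sec:ihara}

Let $W$ be the matrix indexed by $EX$ with $W(e,\bar e)=\rho_e$, with $W(e,f)=\tau_e$ if $o(f)=t(e)$ and $f\ne\bar e$, and with zeros elsewhere. Then $N_e=\sum_{n\ge1}W^n(e,e)$.

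\subsection{A formula without transitivity}

\begin{proof}[Proof of Theorem \ref{thm:ihara}]
The series $\tau_eN_e$ is the sum of $w(\gamma)$ over the paths of length at least two which begin and end with $e$. The same holds for the majorants, so Proposition \ref{prop:major} gives absolute convergence for $s>5$. Put
\[
\phi_f=\sum_{n\ge0}W^n(f,e),\qquad\Psi(z)=\frac{u_z}{1-u_z^2}\sum_{o(f)=z}\phi_f .
\]
As in Proposition \ref{prop:formal}, we have $\phi_f+u_{o(f)}\phi_{\bar f}=\delta_{fe}+(1-u_{o(f)}u_{t(f)})\Psi(t(f))$. Solving the equations for $f$ and $\bar f$ gives
\[
\phi_f=\frac{\delta_{fe}-u_y\delta_{f\bar e}}{1-u_xu_y}+\Psi(t(f))-u_{o(f)}\Psi(o(f)).
\]
Summing over the edges leaving each vertex, we obtain
\[
(1-u_xu_y)(I-UA+QU^2)\Psi=U(\delta_x-u_y\delta_y).
\]
Thus $(1-u_xu_y)\Psi=\Gamma(\cdot,x)-u_y\Gamma(\cdot,y)$. Since $N_e=\phi_e-1$,
\[
(1-u_xu_y)N_e=u_xu_y+\Gamma(y,x)+u_xu_y\Gamma(x,y)-u_x\Gamma(x,x)-u_y\Gamma(y,y).
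\]
Now apply (\ref{eq:res}).
\end{proof}

Suppose that $X$ is vertex transitive of degree $q+1$, with $N_m^0$ closed geodesics of length $m$ at $x$. Sum over the edges leaving $x$, and use $(s+\Delta)\Gamma=I$. This gives
\[
\sum_{m\ge1}N_m^0u^m=\int\frac{(1-qu^2)\,d\mu_{xx}(\lambda)}{1-(q+1-\lambda)u+qu^2}-\frac{1-qu^2}{1-u^2}.
\]
Dividing by $u$ and integrating from $0$, we recover \cite[Theorem 1.3]{CJK}.

\subsection{Finite graphs}

For finite $X$ define $\zeta_X$ by
\[
\log\zeta_X(u)=\sum_{n\ge1}\frac1n\sum_{\gamma\text{ closed of length }n}w^\circ(\gamma),
\]
so that $\zeta_X^{-1}=\det(I-W)$. For regular graphs this is Ihara's zeta function. The first identity below is a special case of the Ihara expression for generalized weighted zeta functions \cite{IM}. Our weights have the property that its determinant equals $\det(s+\Delta)\prod_xu_x$ at $u=u(s)$. The second identity extends the trace formula for regular graphs, in the form given by Mn\"ev \cite{Mne}.

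\begin{prop}
Let $X$ be finite, with Laplace eigenvalues $\lambda_j$, and put
\[
\Lambda=\log\zeta_X+\sum_{\{e,\bar e\}}\log(1-u_{o(e)}u_{t(e)})-\sum_x\log(1-u_x^2).
\]
Then, with $\vee$ extended linearly,
\[
e^{-\Lambda}=\det(I-UA+QU^2),\qquad\sum_je^{-\lambda_jt}=\sum_xB_{q_x,0}(t)+t\,\Lambda^\vee(t).
\]
\end{prop}

\begin{proof}
Let $E_o$ and $E_t$ be the $EX\times VX$ incidence matrices of origin and terminus. Let $J$ have the entries $J(e,\bar e)=u_{o(e)}$ and zeros elsewhere, and let $\tau$ be diagonal with entries $\tau_e$. Then $I-W=I+J-\tau E_tE_o^{\top}$ and $\det(I+J)=\prod_{\{e,\bar e\}}(1-u_{o(e)}u_{t(e)})$. By (\ref{eq:tau}),
\[
E_o^{\top}(I+J)^{-1}\tau E_t=E_o^{\top}(I-J)E_t\,U(I-U^2)^{-1}=\big(A-(Q+I)U\big)U(I-U^2)^{-1}.
\]
Sylvester's determinant identity gives
\[
\det(I-W)=\det(I+J)\det(I-AU+QU^2)\det(I-U^2)^{-1},
\]
and transposition gives the first formula. At $u=u(s)$ it reads $\log\det(s+\Delta)=-\sum_x\log u_x-\Lambda$. Differentiating, we get
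\[
\sum_j\frac1{s+\lambda_j}=\sum_x\frac{u_x}{1-q_xu_x^2}-\frac{d\Lambda}{ds}.
\]
The series $\Lambda$ involves finitely many variables and converges near $0$. So for large $s$ we may invert the Laplace transform term by term, which gives the second formula.
\end{proof}

\end{document}
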